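# Stability Conditions for Calabi–Yau Contractions of 3-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\colon X\to\operatorname{Spec}R$ be a projective morphism from a Gorenstein terminal 3-fold to a complete local base, with $K_X$ numerically trivial. Let $\mathscr D$ be the category of complexes supported on curves in the closed fibre. We prove that the principal component of the space of normalised stability conditions on $\mathscr D$ is a regular cover of a hyperplane complement in the tube over a convex cone, with Galois group built from wall crossing functors. For flopping contractions this is the theorem of Hirano and Wemyss. Here $f$ need not be small or birational, and its fibres may have any dimension. For a projective Calabi–Yau 3-fold the cone is the interior of the movable cone, and we compute the resulting stringy Kähler moduli space. Examples show that in this generality the cover need not be universal, and the stability manifold need not be connected.

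## 1. Introduction

Let $R$ be a complete local noetherian $\mathbb C$-algebra with residue field $\mathbb C$. The case $R=\mathbb C$ is allowed. A *Calabi–Yau contraction* is a projective morphism $f\colon X\to\operatorname{Spec}R$ with $f_*\mathcal O_X=\mathcal O$, where $X$ is an integral 3-fold with at worst Gorenstein terminal singularities, and $K_X$ has degree zero on every curve in the closed fibre $X_0$. Flopping contractions are examples. So are the crepant terminal models of any Gorenstein canonical singularity, minimal genus one and K3 fibrations, and projective Calabi–Yau 3-folds.

We study stability conditions on
$$\mathscr D=\{E\in \mathrm D^b(\operatorname{coh}X)\mid \operatorname{Supp}E\subseteq X_0,\ \dim\operatorname{Supp}E\le 1\},$$
normalised so that skyscraper sheaves have central charge $-1$. Write $U_X$ for the set on which all skyscrapers are stable of phase one, and $\operatorname{Stab}^\circ_n\mathscr D$ for the connected component containing it.

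When $f$ is a flopping contraction, the main theorem of Hirano and Wemyss [HW] identifies $\operatorname{Stab}^\circ_n\mathscr D$ as a regular cover of the complement of an infinite hyperplane arrangement. We prove this for every Calabi–Yau contraction.

### 1.1. Crossable walls

The theorem of [HW] extends that of Toda [T1], who treated smooth flops with smooth general hyperplane section. Much of the later work stays over one singular point. Shimpi [S] proved connectedness for a single curve, Fushimi [F] proved connectedness and simple connectedness in type $cA_n$, and Hara and Hirano [HH] obtained a covering theorem for noncommutative crepant resolutions of other isolated singularities. For fibrations, Toda [T3] studied all complexes on the fibre of a K3 or abelian fibration, and Karube [Kb] studied Kodaira curves.

The closest global result is in [T2]. There Toda constructs $U_X$ for a smooth projective Calabi–Yau 3-fold, and shows that its closure meets the closure of the chamber of a flop. We know of no earlier description of the whole component in that setting.

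Three things change once $f$ is not a flop. First, $X$ need not have a tilting bundle, so the finite length hearts used in [HW] are unavailable. We work instead with the chambers $U_X$, and glue them using tilting bundles relative to partial contractions. Second, a wall may contract a divisor, and then different chambers belong to the same birational model. A reflection group controls this. Third, part of the boundary of the nef cone cannot be crossed. We show that a face can be crossed exactly when it defines a birational contraction of finitely many curves.

The chamber method is due to Bridgeland [B2] and Toda [T1]. The restricted roots, and the use of idempotent subalgebras of preprojective algebras, come from Iyama and Wemyss [IW]. The birational picture is that of Wilson [W], Morrison [M] and Kawamata [Kw].

### 1.2. Main Stability Results

A *marked model* is a Calabi–Yau contraction $X'$ together with an equivalence $\Phi\colon \mathrm D^b(\operatorname{coh}X')\to \mathrm D^b(\operatorname{coh}X)$ built from line bundle twists and the wall crossing functors of Theorem 2.8. The crossable parts of the nef cones of all marked models fill out a cone $\mathcal T\subseteq N^1(X)$. Their contractions give a set $\Delta$ of curve classes, the *roots*. Put
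$$\Omega=\{z\in N^1(X)+i\mathcal T\mid z\cdot\beta\notin\mathbb Z\text{ for all }\beta\in\Delta\}.$$
Let $\mathsf{PBr}\,X$ be the group of those $\Phi$ which start and end at $X$ and act trivially on numerical K-theory, modulo twists by numerically trivial line bundles.

**Theorem 1.1** (5.1, 5.3, 5.4, 5.5). *For every Calabi–Yau contraction,*
$$\operatorname{Stab}^\circ_n\mathscr D=\bigcup_{(X',\Phi)}\Phi_*\overline U_{X'}.$$
*The cone $\mathcal T$ is open and convex, the hyperplanes removed in $\Omega$ are locally finite, and the central charge*
$$\mathcal Z\colon \operatorname{Stab}^\circ_n\mathscr D\to\Omega$$
*is a regular covering map with Galois group $\mathsf{PBr}\,X$.*

The cone is familiar in the main cases.

**Proposition 1.2** (5.3). *If $\dim X_0=1$, then $\mathcal T$ is all of $N^1(X)$ when $f$ is birational, and is the half-space of classes positive on a general fibre when $f$ is a genus one fibration. If $R=\mathbb C$, then $\mathcal T$ is the interior of the movable cone.*

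For a flopping contraction this recovers [HW, Theorem 1.3], after rotating central charges by a right angle.

### 1.3. SKMS and sharpness results

Following [T1, HW], define the stringy Kähler moduli space (SKMS) as the quotient of $\operatorname{Stab}^\circ_n\mathscr D$ by the autoequivalences that preserve it. In the compact case it is the space proposed in [M], with the root hyperplanes removed.

**Corollary 1.3** (6.1). *If $X$ is smooth and $R=\mathbb C$, the SKMS is $\Omega/(\operatorname{Pic}X\rtimes\operatorname{Bir}X)$.*

One would like to replace "regular" by "universal" in Theorem 1.1, and the component by the whole space. Both statements are false in this generality.

**Theorem 1.4** (6.2, 6.3). *There is a smooth projective Calabi–Yau 3-fold for which $\operatorname{Stab}^\circ_n\mathscr D$ is not simply connected. For a general quintic, $\operatorname{Stab}_n\mathscr D$ has infinitely many components, even modulo shifts.*

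Both examples have two phenomena in common with known ones: they have relatives for full derived categories in [MW] and [N]. We do not address universality or connectedness when $\dim X_0=1$.

## 2. Wall Crossing via Noncommutative Methods

### 2.1. K-theory and contractions

A *curve* is an integral curve in the closed fibre, and $x$ denotes a closed point. Let $N_1$ be the lattice of 1-cycles modulo numerical equivalence, and $N^1=N^1(X)$ the dual real vector space. Each $E\in\mathscr D$ has a class $v(E)=(\beta(E),\chi(E))$ in $\Gamma=N_1\oplus\mathbb Z$. Write $\mathsf p=v(\mathcal O_x)$. For $P$ perfect, Riemann–Roch gives
$$\chi(P,E)=\operatorname{rk}(P)\chi(E)-c_1(P)\cdot\beta(E).\tag{2.1}$$
The *slope* of a vector bundle is $c_1/\operatorname{rk}\in N^1$.

For $z=B+i\omega\in N^1_{\mathbb C}$, set $Z_z(E)=-\chi(E)+z\cdot\beta(E)$. Let $\operatorname{Stab}_n\mathscr D$ be the space of stability conditions with such a central charge and with the support property for $\Gamma$. The map $\mathcal Z\colon\sigma\mapsto z$ is a local homeomorphism, and the constant in the support property is locally uniform [B1, Ba].

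An equivalence $\Phi\colon \mathrm D^b(\operatorname{coh}X')\to \mathrm D^b(\operatorname{coh}X)$ preserves perfect complexes. If it preserves $\mathscr D$, then by (2.1) it acts on $\Gamma$. If it also fixes $\mathsf p$, it acts on pairs $(\operatorname{rk},c_1)$ by $(r,c)\mapsto(r,u(c)+r\ell)$, with $u$ and $\ell$ integral. The induced map $\Phi_*$ on $\operatorname{Stab}_n$ then covers $z\mapsto u(z)+\ell$.

Ample, nef and big are meant relative to $R$. Since $K_X\equiv0$, the base point free and finite generation theorems give the following. They are [BCHM, 3.9.1, 1.1.9] for varieties, and hold for excellent $\mathbb Q$-schemes by [LM].

* **(M1)** A nef and big class is the pullback of an ample class under a crepant birational contraction.
* **(M2)** As $D$ ranges over a rational polytope of big $\mathbb Q$-Cartier divisors, only finitely many models $\operatorname{Proj}\bigoplus_k H^0(X,kD)$ occur.

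**Definition 2.1.** A *curve contraction* is a birational morphism $g\colon X\to Y$, with $Y$ normal and projective over $R$, that contracts only finitely many curves. The identity is allowed. Let $\operatorname{Nef}^+X$ be the union of the cones $g^*\operatorname{Amp}Y$.

By (M1), a nef and big class $\omega$ lies in $\operatorname{Nef}^+X$ provided that
$$\omega^{\dim V}\cdot V>0\quad\text{for all subvarieties }V\subseteq X_0\text{ with }\dim V\ge2.\tag{2.2}$$
Indeed, the closure of infinitely many contracted curves would have a component violating (2.2).

### 2.2. Tilting bundles

In this subsection $V$ is projective over a complete local $\mathbb C$-algebra $T$, with one-dimensional closed fibre. Given a tilting bundle $P$ with $\Lambda=\operatorname{End}P$, we use $\operatorname{RHom}(P,-)$ to regard $\Lambda$-modules as complexes on $V$. A finite length module with the dimension vector of a point is *$\eta$-stable* if $\eta\cdot\beta(N)>0$ for every proper nonzero submodule $N$. Semistability is defined with $\ge$. The next two lemmas are standard; compare [Km].

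**Lemma 2.2.** *Every simple $\Lambda$-module is a sheaf or a shifted sheaf. If $\eta$ is ample, the $\eta$-semistable modules with the dimension vector of a point are the skyscrapers. They are stable, and $V$ is their fine moduli space.*

*Proof.* For a sheaf $F$, the complex $\operatorname{RHom}(P,F)$ lies in degrees $0$ and $1$. So $\operatorname{mod}\Lambda$ is a tilt of $\operatorname{coh}V$ which contains all zero-dimensional sheaves. A finite length module $M$ therefore has a submodule $H^{-1}(M)[1]$ with quotient $H^0(M)$, and $H^{-1}(M)$ is zero or pure of dimension one. This proves the first claim. It also shows that a semistable module is a sheaf, hence a skyscraper.

Conversely, a proper nonzero submodule of $\mathcal O_x$ is a sheaf which is not zero-dimensional, so it has positive degree. The classifying map from $V$ to the moduli space is bijective on closed points and identifies deformation functors. Hence it is an isomorphism. ∎

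**Lemma 2.3.** *Let $t$ be an element of the maximal ideal of $T$ which is a nonzerodivisor on $V$, and put $S=\{t=0\}$. Every tilting bundle on $S$ extends to a vector bundle $P$ on $V$. Any such $P$ is tilting, and $\operatorname{End}(P)/t=\operatorname{End}(P|_S)$.*

*Proof.* The obstructions lie in an $H^2$, which vanishes, and Grothendieck's existence theorem gives $P$. Nakayama's lemma gives $\operatorname{Ext}^1(P,P)=0$, and the formula follows. For $G$ perfect, $\operatorname{RHom}(P,G)$ is perfect and the counit $P\otimes^{\mathbf L}\operatorname{RHom}(P,G)\to G$ is invertible, since both statements hold after derived reduction modulo $t$. So $P$ generates. ∎

### 2.3. General elephants

Fix a curve contraction $g\colon X\to Y$, and let $\Sigma\subset Y$ be the locus over which $g$ is not an isomorphism. Its closed points $y_1,\dots,y_m$ are the images of the contracted curves, so $\Sigma$ is finite over $R$. The morphism $g$ is crepant, and no crepant divisor is centred at $y_j$. Hence $y_j$ is a cDV point [KM, §5.3].

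Put $T=\widehat{\mathcal O}_{Y,y_j}$ and $X_T=X\times_Y\operatorname{Spec}T$. Choose a *slice*, meaning an element $t\in T$ such that $T/t$ is a Du Val singularity and $S=\{t=0\}\subset X_T$ is a crepant partial resolution of it. A general $t$ has this property [R, 1.14]. Line bundles on $X_T$ and on $S$ are classified by their degrees on the curves [V1, §3.4]. Let $\pi\colon\tilde S\to S$ be the minimal resolution.

The roots of $\tilde S$ are its exceptional cycles of self-intersection $-2$. The *roots of $g$* are their nonzero images under $\pi_*$, for all $y_j$. They form a finite set $\Delta_g$ of effective or anti-effective cycles, containing every contracted curve. We call a class $B$ *generic* if $B\cdot\beta\notin\mathbb Z$ for all roots $\beta$, and a class $\eta$ *regular* if $\eta\cdot\beta\ne0$ for all roots. An *alcove* is a connected component of the generic locus. We use these words on $\tilde S$, on $X_T$ and on $X$.

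Let $\Pi$ be the completed affine preprojective algebra of $T/t$. We quote two forms of the McKay correspondence [KV], [V1, §3.5], [V2, §6.3].

* **(K1)** The Artin–Verdier bundle on $\tilde S$ is tilting with endomorphism algebra $\Pi$. The slopes of its indecomposable summands are the vertices of an alcove.
* **(K2)** For a generic King parameter $\theta$, the moduli space of $\theta$-stable $\Pi$-modules with the dimension vector of a point is a minimal resolution of $\operatorname{Spec}T/t$. Its tautological bundle is tilting with endomorphism algebra $\Pi$, and $\theta$ corresponds to an ample class.

**Lemma 2.4.** *For every alcove of $\tilde S$, there is a tilting bundle $\tilde P=\bigoplus\tilde P_i$ with endomorphism algebra $\Pi$, such that the slopes of the $\tilde P_i$ are the vertices of that alcove.*

*Proof.* By (K1) it suffices to cross one wall. Given $\tilde P$, the simple module $\mathcal S_i$ is spherical. Its twist $\mathsf T$ acts on slopes by reflection in the wall opposite the $i$th vertex.

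By Lemma 2.2, either $\mathcal S_i$ is a quotient of no skyscraper, or it is a submodule of none. In the first case $\operatorname{Ext}^2(\mathcal S_i,\mathcal O_x)=0$ by Serre duality, so $\mathsf T\mathcal O_x$ is a module for all $x$. Then $\operatorname{RHom}(\mathsf T^{-1}\tilde P,\mathcal O_x)$ lies in degree zero for all $x$, so $\mathsf T^{-1}\tilde P$ is a vector bundle. In the second case the dual argument applies to $\mathsf T\tilde P$. ∎

**Lemma 2.5.** *Let $\tilde P=\bigoplus_{i\in I\sqcup J}\tilde P_i$ be a basic tilting bundle on $\tilde S$. Suppose that the slope of $\tilde P_i$ lies in $\pi^*N^1(S)$ for $i\in I$, and that $\pi_*\beta(\mathcal S_j)=0$ for $j\in J$. Then $\tilde P_I=\bigoplus_{i\in I}\tilde P_i$ is the pullback of a tilting bundle on $S$.*

*Proof.* On a curve contracted by $\pi$, the bundle $\tilde P_I$ has degree zero and no self-extensions, so it is trivial. Since $S$ has rational singularities, $\tilde P_I=\pi^*P_S$ for a bundle $P_S$ without self-extensions.

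For $j\in J$, the complex $\mathbf R\pi_*\mathcal S_j$ has finite support by Lemma 2.2. It is orthogonal to $P_S$, so it vanishes. Hence for $G$ perfect on $S$, the minimal projective resolution of $\pi^*G$ involves only summands of $\tilde P_I$. So $P_S$ generates. ∎

**Proposition 2.6.** *Let $B\in N^1(X_T)$ be generic.*

1. *There is a tilting bundle $P=\bigoplus P_i$ on $X_T$ whose slopes are the vertices of the alcove containing $B$. The pairs $(\operatorname{rk}P_i,c_1P_i)$ form a basis of $\mathbb Z\oplus\operatorname{Pic}X_T$.*
2. *Let $\Lambda=\operatorname{End}P$ and let $\eta$ be regular. There is a crepant partial resolution $S'$ of $\operatorname{Spec}T/t$ with a tilting bundle whose endomorphism algebra is $\Lambda/t$. The resulting equivalence between $S'$ and $S$ fixes $\mathsf p$, matches the roots, and takes an ample class to $\eta$.*

*Proof.* (1) As $B$ is generic, every affine root hyperplane of $\tilde S$ through $\pi^*B$ contains $\pi^*N^1(S)$. So the face $\mathfrak a$ of the affine Coxeter complex containing $\pi^*B$ is open in $\pi^*N^1(S)$. Apply Lemma 2.4 to an alcove with face $\mathfrak a$, and let $I$ index the vertices of $\mathfrak a$.

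For $j\notin I$, the affine function $B'\mapsto\chi(\mathcal S_j)-B'\cdot\beta(\mathcal S_j)$ vanishes on $\mathfrak a$, so $\pi_*\beta(\mathcal S_j)=0$. Lemmas 2.5 and 2.3 now give $P$. The pairs generate $\mathbb Z\oplus\operatorname{Pic}X_T$ because $P$ is tilting, and their number is its rank.

(2) Apply (K2) to a regular $\theta$ close to $\pi^*\eta$. We obtain a minimal resolution $\tilde S'$ and an equivalence which fixes $\mathsf p$ and sends a tilting bundle $\tilde P'$ to $\tilde P$. After twisting by a line bundle we may assume $\ell=0$. The equivalence preserves the Euler form, so it matches the roots.

The class $u^{-1}(\pi^*\eta)$ is nef. Let $\pi'\colon\tilde S'\to S'$ contract the curves on which it vanishes. Since $\eta$ is regular, the roots killed by $\pi^*\eta$ are exactly those contracted by $\pi$. Thus $u$ matches $\pi'^*N^1(S')$ with $\pi^*N^1(S)$, and Lemma 2.5 applies to $\tilde P'$ with the same set $I$. All the claims follow. ∎

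### 2.4. Wall crossing functors

Let $B\in N^1(X)$ be generic, and fix the bundle $P$ of Proposition 2.6 at each $y_j$. A nonzero vector bundle on $X$ is *adapted* if its restriction to each $X_T$ is a direct sum of copies of the $P_i$ in which every $P_i$ occurs. Fix an ample line bundle $H$ on $Y$.

**Lemma 2.7.** *Let $L$ be a line bundle on $X$, and suppose that $L/r$ lies in the alcove of $B$. Then there is an adapted bundle of rank $r$ with $c_1\in L+\mathbb Z\,g^*H$.*

*Proof.* By Proposition 2.6(1), at each $y_j$ there is a sum $Q_j$ of the required kind with rank $r$ and determinant $L$. Choose $A$ ample on $X$ with every $Q_j\otimes A$ globally generated. The fibre is a curve, so $r-1$ general sections give an exact sequence
$$0\to\mathcal O^{r-1}\to Q_j\otimes A\to L\otimes A^r\to0.$$

Put $G=(L\otimes A^r)^{-1}$. The sheaf $R^1g_*G$ is supported on $\Sigma$, which is finite over the complete ring $R$. So its space of sections is $\bigoplus_jH^1(X_{T_j},G)$. By Serre vanishing, $H^1(X,G\otimes g^*H^k)$ surjects onto this space for $k\gg0$. Hence the local sequences are restrictions of one extension of $L\otimes A^r\otimes g^*H^{-k}$ by $\mathcal O^{r-1}$. Twist its middle term by $A^{-1}$. ∎

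For $Q$ adapted, put $\mathcal A=g_*\mathcal End\,Q$. Then $\mathbf Rg_*\mathcal Hom(Q,-)$ is an equivalence onto $\mathrm D^b(\operatorname{coh}\mathcal A)$, as can be checked after completing at the closed points of $Y$. Let $\mathscr B_B\subset\mathscr D$ be the heart corresponding to $\mathcal A$-modules supported on curves and points of the closed fibre. It is noetherian, and does not depend on the choice of $Q$.

**Theorem 2.8.** *Let $B$ be generic and $\eta$ regular. There are a Calabi–Yau contraction $X'$, a curve contraction $g'\colon X'\to Y$, and a $Y$-linear equivalence $\Phi\colon \mathrm D^b(\operatorname{coh}X')\to \mathrm D^b(\operatorname{coh}X)$ with the following properties.*

1. *$X'$ and $X$ are isomorphic over $Y\setminus\{y_1,\dots,y_m\}$. Over $Y\setminus\Sigma$, the functor $\Phi$ is a line bundle twist.*
2. *$\Phi$ preserves $\mathscr D$ and $\mathsf p$, and matches $\Delta_{g'}$ with $\Delta_g$. The class $u^{-1}\eta$ is $g'$-ample.*
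3. *Each $\Phi(\mathcal O_x)$ is an $\eta$-stable object of finite length in $\mathscr B_B$.*

*The same pair $(X',\Phi)$ serves for all $\eta$ with given signs on $\Delta_g$.*

We call $\Phi$ a *wall crossing functor*.

*Proof.* By Lemma 2.7, choose adapted bundles $Q_1,Q_2$ of coprime ranks $r_1,r_2$, whose slopes differ by a class $\eta_0$ with the same signs as $\eta$ on $\Delta_g$. Take $Q=Q_1\oplus Q_2$, so that $\mathcal A$ has two global idempotents. By (2.1),
$$r_1\chi(Q_2,M)-r_2\chi(Q_1,M)=r_1r_2\,\eta_0\cdot\beta(M).$$
This defines a King parameter for the dimension vector $(r_1,r_2)$, and it is generic by coprimality. So the stable $\mathcal A$-modules have a fine moduli space $\mathcal M$, projective over $Y$ and compatible with base change [V2, §6.2]. Over $Y\setminus\Sigma$ the map $\mathcal M\to Y$ is an isomorphism. Let $X'$ be the closure of this open set, and $Q'$ the dual of the universal bundle on $X'$.

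Base change to $T=\widehat{\mathcal O}_{Y,y_j}$. The algebra $\mathcal A_T$ is Morita equivalent to $\Lambda$. The scheme $X'_T$ lies in the open and closed part of $\mathcal M_T$ on which the $\Lambda$-dimension vector is that of a point. By Proposition 2.6(2) and Lemma 2.2, the locus $t=0$ in this part is a crepant partial resolution $S'$. So $X'_T\cap\{t=0\}$ is a closed subscheme of the integral scheme $S'$ which contains its generic point. It therefore equals $S'$.

Thus $X'_T$ has a Cartier divisor with Du Val singularities through all its closed points. It follows that $X'$ is normal and Gorenstein with cDV singularities, and that $g'$ is crepant. By Lemma 2.3, $Q'_T$ is tilting. The map $\mathcal A_T\to\operatorname{End}Q'_T$ is an isomorphism modulo $t$ and generically, and $\mathcal A_T$ is torsion-free, so it is an isomorphism. Define $\Phi$ as the composite
$$\mathrm D^b(\operatorname{coh}X')\simeq \mathrm D^b(\operatorname{coh}\mathcal A)\simeq \mathrm D^b(\operatorname{coh}X).$$

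Over a non-closed point of $Y$ the scheme $X$ is regular. Hence so is $X'$, since $\Phi$ localises and preserves perfect complexes. Over a non-closed point of $\Sigma$, both are therefore the minimal resolution of the same Du Val singularity. This gives (1). Moreover $X'$ is regular at the generic points of the contracted curves, since $S'$ is. So its singularities are isolated cDV, hence terminal [R].

The functor $\Phi$ preserves supports over $Y$, so it preserves $\mathscr D$. The rest of (2) follows from Proposition 2.6(2), because $g'$-ampleness depends only on signs on roots. Then (3) follows from Lemma 2.2. ∎

## 3. Markings via Reflections

A *marked model* of $X$ is a pair $(X',\Phi)$, where $\Phi\colon \mathrm D^b(\operatorname{coh}X')\to \mathrm D^b(\operatorname{coh}X)$ is a composite of wall crossing functors, their inverses, and line bundle twists. By Theorem 2.8(1), $X'$ and $X$ are isomorphic outside finitely many curves. We identify their Weil divisors. All marked models share the regular scheme $X^*=X\setminus X_0$, of dimension at most two.

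Let $\mathcal E$ be the set of prime divisors that are exceptional for a curve contraction of some marked model. For $E\in\mathcal E$, the scheme $E\cap X^*$ is a proper curve over a non-closed point of $\operatorname{Spec}R$. So every Weil divisor $D$ has an intersection number $D\cdot E$, computed on $X^*$. Set
$$s_E(D)=D-2\,\frac{D\cdot E}{E\cdot E}\,E.$$
The geometric components of $E\cap X^*$ form a Galois orbit of $(-2)$-curves, which is a disjoint union of configurations of type $A_1$ or of type $A_2$. On invariant divisors, $s_E$ is the longest element of the Weyl group of this orbit, so it is integral.

The numbers $2(E\cdot E')/(E\cdot E)$ thus form a generalised Cartan matrix. Let $W$ be the group generated by the $s_E$. Call $D$ *dominant* if $D\cdot E\ge0$ for all $E\in\mathcal E$; an ample divisor on any marked model is dominant. By [Kac, 3.12],
$$D\text{ dominant},\ w\in W\quad\Longrightarrow\quad wD-D\text{ is an effective sum of divisors in }\mathcal E.\tag{3.1}$$

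**Lemma 3.1.** *For each marked model there is $w\in W$ which maps Cartier divisors on $X'$ bijectively to Cartier divisors on $X$, and induces $u$. For a wall crossing functor, $w$ is a product of reflections in $g$-exceptional divisors.*

*Proof.* It suffices to treat a wall crossing functor. By Theorem 2.8(1), for $D$ Cartier on $X'$ we have
$$\det\Phi(\mathcal O(D))\otimes\det\Phi(\mathcal O)^{-1}\cong\mathcal O(D+N)$$
with $N$ a $g$-exceptional divisor. The class of $D+N$ is $u(D)$.

To compute $N$, pass to the strict henselisation of $Y$ at a non-closed point of $\Sigma$. There $\Phi$ is an autoequivalence of the minimal resolution of a Du Val singularity. It preserves ranks, supports and the Euler form. So it acts on the weight lattice $\mathsf P=\operatorname{Pic}$ by an automorphism $\bar u$ of the root system. The determinant formula shows that $\bar u$ acts trivially on $\mathsf P/\mathsf Q$, where $\mathsf Q$ is the root lattice. No nontrivial automorphism of a connected ADE diagram does so. Hence $\bar u$ lies in the Weyl group.

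Take $D$ to be $g'$-ample. Some product $w$ of the $s_E$ over this point makes $w^{-1}\bar uD$ dominant there. The Weyl group element $w^{-1}\bar u$ sends a strictly dominant weight to a dominant one, so it is trivial. Taking the product over the non-closed points of $\Sigma$ gives $D+N=wD$ for every $D$. The same argument for $\Phi^{-1}$ gives $w^{-1}$. ∎

**Proposition 3.2.** *If $u(\operatorname{Amp}X')$ meets $\operatorname{Amp}X$, then the birational map $X'\dashrightarrow X$ is an isomorphism and $u$ is the identity.*

*Proof.* Choose $D$ ample on $X'$ with $wD$ ample on $X$. Applying (3.1) to $D$ and to $wD$ gives $wD=D$. So $X$ and $X'$ are both Proj of the section ring of $D$. Such divisors $D$ span $N^1$, so $u$ is the identity. ∎

## 4. Stability Conditions on One Chamber

### 4.1. Generalities

The two lemmas below follow the arguments of [B2, §§9–10].

**Lemma 4.1.** *Let $\sigma_0\in\operatorname{Stab}_n\mathscr D$ have slicing $\mathcal P_0$. The following holds for all $\sigma$ near $\sigma_0$, with $\omega=\operatorname{Im}\mathcal Z(\sigma)$. An object $E$ of class $\mathsf p$ is $\sigma$-stable of phase one if and only if $E\in\mathcal P_0(1)$ and $\omega\cdot\beta(F)>0$ for all proper nonzero subobjects $F$ of $E$ in $\mathcal P_0(1)$.*

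*Proof.* Suppose the slicings are within $\varepsilon$ of each other. Under either condition, the $\sigma$-stable factors of $E$ lie in $\mathcal P_0(1-2\varepsilon,1+2\varepsilon)$. The $\sigma_0$-semistable factors of these have central charges summing to $-1$, so they have mass at most $2$. By the support property only finitely many classes have such a mass. So for small $\varepsilon$ all of them have phase exactly one.

Hence $E$ and its $\sigma$-stable factors lie in $\mathcal P_0(1)$. If $E$ is not stable, its first factor is a proper subobject with $\omega\cdot\beta\le0$. If $E$ is stable, a proper subobject in $\mathcal P_0(1)$ is also a subobject in the $\sigma$-heart of phases $(\frac12,\frac32]$, so it has $\omega\cdot\beta>0$. ∎

**Lemma 4.2.** *The set $U_X$ is open. Its points have heart $\operatorname{coh}X\cap\mathscr D$, and their stable objects of phase one are the skyscrapers. The map $\mathcal Z$ embeds $U_X$ in $N^1+i\operatorname{Amp}X$.*

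*Proof.* Openness follows from Lemma 4.1. Let $E$ be stable with phase in $(0,1]$, and not a skyscraper. Then $\operatorname{Hom}(E,\mathcal O_x[k])=0$ for $k<0$, so $H^{>0}(E)=0$. Also $\operatorname{Hom}(\mathcal O_x[k],E)=0$ for $k\ge0$.

The lowest cohomology sheaf $H^{-k}(E)$ has depth $j\le1$ at some point $x$, and this gives a nonzero map $\mathcal O_x[k-j]\to E$. Hence $k=0$ and $E$ is a sheaf. It maps onto a skyscraper, so its phase is less than one. This identifies the heart. It follows that $\operatorname{Im}\mathcal Z$ is nef on $U_X$, and hence ample by openness. ∎

### 4.2. The boundary

**Proposition 4.3.** *Let $g\colon X\to Y$ be a curve contraction. Let $z=B+i\omega$, with $B$ generic and $\omega\in g^*\operatorname{Amp}Y$.*

1. *The pair $\sigma_z=(Z_z,\mathscr B_B)$ lies in $\operatorname{Stab}_n\mathscr D$.*
2. *Let $\sigma$ be close to $\sigma_z$, with $\eta=\operatorname{Im}\mathcal Z(\sigma)$ regular. Then $\sigma\in\Phi_*U_{X'}$, where $(X',\Phi)$ is given by Theorem 2.8 for $B$ and $\eta$. If $\eta$ is $g$-ample, then $\sigma\in U_X$.*

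*In particular $\sigma_z\in\overline U_X$, and $U_X\cong N^1+i\operatorname{Amp}X$.*

*Proof.* (1) At each $y_j$ we have $(1,B)=\sum a_i(\operatorname{rk}P_i,c_1P_i)$ with all $a_i>0$. So the simple modules at $y_j$ have central charges $-a_i$. All other simple objects are skyscrapers. An object of $\mathscr B_B$ with one-dimensional support on $Y$ has $\omega\cdot\beta>0$, and only finitely many such values lie below a given bound. Since $\mathscr B_B$ is noetherian, the Harder–Narasimhan property follows [B1, 2.4].

The objects of phase one are those of finite length. They satisfy the support property, because the simple objects have finitely many classes. Any other semistable $E\in\mathscr B_B$ is a pure one-dimensional $\mathcal A$-module. It remains to bound $\|\beta(E)\|$ by a constant multiple of $\omega\cdot\beta(E)$, since $|\chi|\le|Z_z|+|B\cdot\beta|$.

Take adapted bundles $Q_1,Q_2$ with ranks $r_a$ and slopes $B_a$. The sheaves $G_a=g_*\mathcal Hom(Q_a,E)$ are pure of dimension one. Choose $k$, independent of $E$, such that $g_*\mathcal Hom(Q_1^{r_2},Q_2^{r_1})\otimes H^k$ is globally generated. The generic points of $\operatorname{Supp}G_a$ lie outside $\Sigma$, so a general section is invertible at them. It gives an injection
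$$G_2^{r_1}\otimes H^{-k}\hookrightarrow G_1^{r_2}$$
with zero-dimensional cokernel. Comparing Euler characteristics by (2.1) gives
$$(B_1-B_2)\cdot\beta(E)\le k\,g^*H\cdot\beta(E).$$
By Lemma 2.7, up to multiples of $g^*H$ the differences $B_1-B_2$ include all small rational classes. Finitely many such inequalities therefore bound $\|\beta(E)\|$ by a multiple of $g^*H\cdot\beta(E)$. This suffices, as $\omega$ is pulled back from an ample class.

(2) By Theorem 2.8(3) and Lemma 4.1, every $\Phi(\mathcal O_x)$ is $\sigma$-stable of phase one. If $\eta$ is $g$-ample, use Lemma 2.2 on $X$ instead. The last claims follow, taking $g=\operatorname{id}$ for the second. ∎

**Proposition 4.4.** *The closure $\overline U_X$ consists exactly of the stability conditions $\sigma_z$ of Proposition 4.3.*

*Proof.* Let $\sigma\in\overline U_X$ lie over $z=B+i\omega$, so that $\omega$ is nef. Choose a neighbourhood $\mathcal N$ of $\sigma$ mapping homeomorphically onto a ball, and $c>0$, such that
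$$|Z_z(E)|\ge c\|v(E)\|\quad\text{whenever }E\text{ is semistable for some point of }\mathcal N.\tag{4.1}$$
The ball meets $N^1+i\operatorname{Amp}X$ in a convex set. Over this set, $\mathcal N$ and $U_X$ are continuous sections of $\mathcal Z$ with a common point, so they agree. Hence $\mathcal N$ contains every point of $\overline U_X$ over the ball. In particular $\mathcal Z$ is injective on $\overline U_X$, so it suffices to show that $z$ has the required form.

*Step 1: $\omega$ satisfies (2.2).* Suppose that $\omega^d\cdot V=0$, where $d=\dim V\ge2$. Fix an ample class $A$, and for $A'$ ample consider the ratio
$$\frac{\omega\cdot A'^{\,d-1}\cdot V}{A\cdot A'^{\,d-1}\cdot V}.$$
Let $\nu<d$ be maximal with $\omega^\nu A^{d-\nu}V>0$. For $A'=\omega+\varepsilon A$, the numerator is $O(\varepsilon^{d-\nu})$, and the denominator is at least a positive multiple of $\varepsilon^{d-\nu-1}$. So the ratio is arbitrarily small for suitable rational $A'$.

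Complete intersections in $V$ therefore give curves $C$ with $A\cdot C\to\infty$ and $\omega\cdot C/A\cdot C\to0$. Choose a line bundle $F$ on $C$ with $|\chi(F)-B\cdot C|\le1$. It is stable throughout $U_X$, and $|Z_z(F)|\le1+\omega\cdot C$. This contradicts (4.1).

*Step 2: $\omega$ is big.* Let $e$ be the dimension of the generic fibre of $f$. Choose an arc $\operatorname{Spec}\mathbb C[[s]]\to\operatorname{Spec}R$ through a general point. Along it, a general fibre specialises to an effective $e$-cycle on $X_0$. So the claim follows from Step 1 if $e\ge2$. It is trivial if $e=0$.

If $e=1$, the general fibre is a smooth genus one curve, of class $\mathsf f\ne0$ say. Suppose that $\omega\cdot\mathsf f=0$. After a finite base change, this curve carries a semistable bundle of any given rank $r$ and degree $d$. Let $L$ be a line bundle and $A$ an ample line bundle on $X$. Langton's theorem [HL, 2.B.1] gives a sheaf $F$ on $X_0$ with $v(F)=(r\mathsf f,d)$, such that $F\otimes L^{-1}$ is Gieseker semistable for $A$. Equivalently, $F$ is semistable for the points of $U_X$ over $L+\tau A$, where $\operatorname{Im}\tau>0$.

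Such points are dense in $U_X$, because a line of general direction is dense modulo a lattice. So (4.1) applies to some $F$ of class $(r\mathsf f,d)$. It gives $|d-rB\cdot\mathsf f|\ge cr\|\mathsf f\|$ for all $r$ and $d$, which is absurd.

*Step 3: $B$ is generic.* By Steps 1 and 2, $\omega\in g^*\operatorname{Amp}Y$ for a curve contraction $g$. If $B$ is not generic, approach it by classes $B'$ in one alcove. At some $y_j$, one of the coefficients $a_i$ in the proof of Proposition 4.3 tends to zero. The corresponding simple module is semistable for $\sigma_{B'+i\omega}\in\mathcal N$, and is killed by $Z_z$. This contradicts (4.1). ∎

In particular, the generic locus and the stability conditions $\sigma_z$ do not depend on the slices or on any other choice.

## 5. Stability Conditions on $\mathscr D$

### 5.1. Chamber Decomposition

**Theorem 5.1.** *$\operatorname{Stab}^\circ_n\mathscr D$ is the union of the sets $\Phi_*\overline U_{X'}$ over all marked models.*

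*Proof.* Line bundle twists preserve $U_X$. For a wall crossing functor, $\Phi_*\overline U_{X'}$ meets $\overline U_X$ by Proposition 4.3(2). So the union is connected. By Propositions 4.3 and 4.4, each point of $\overline U_X$ has a neighbourhood covered by finitely many of these closed sets. So the union is open.

Let $\sigma_0$ lie in its closure. Take a neighbourhood as in Lemma 4.1 which maps homeomorphically onto a ball. It contains some $\sigma\in\Phi_*U_{X'}$. Since $\operatorname{Im}\mathcal Z(\sigma_0)$ vanishes on $\mathcal P_0(1)$, that lemma shows that all $\Phi(\mathcal O_x)$ remain stable along the half-open segment from $\sigma$ to $\sigma_0$. Hence $\sigma_0\in\Phi_*\overline U_{X'}$, and the union is closed. ∎

### 5.2. The cone and the arrangement

Put
$$\mathcal T=\bigcup_{(X',\Phi)}u(\operatorname{Nef}^+X').$$
This is the image of $\operatorname{Stab}^\circ_n\mathscr D$ under $\operatorname{Im}\mathcal Z$, so it is open. Let $\Delta\subset N_1$ consist of the roots of all curve contractions of all marked models, transported to $X$. For a Cartier divisor $D$ on $X$, write $D_{X'}=w^{-1}D$, with $w$ as in Lemma 3.1.

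**Lemma 5.2.** *Let $D$ be a Cartier divisor on $X$. Suppose that:*

1. *$D\in W\lambda$ for some dominant Weil divisor $\lambda$;*
2. *on every marked model, a multiple of $D_{X'}$ is effective, with base locus meeting the closed fibre in dimension at most one.*

*Then for every ample class $A$, the half-open segment $[A,D)$ lies in $\mathcal T$.*

*Proof.* Follow the segment until it leaves $\operatorname{Amp}X$, at a point $\omega\neq D$. This is a nef class, and is the sum of an ample class and a positive multiple of $D$. By (2), it is big and satisfies (2.2). So it defines a curve contraction $g$.

The direction $D-\omega$ is negative on the contracted curves, hence regular. By Proposition 4.3(2), the segment continues into $u(\operatorname{Amp}X')$ for a wall crossing on which $D_{X'}$ is $g'$-ample. Repeat the argument from $X'$. We must show that only finitely many steps occur before any given point of $[A,D)$.

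By Lemma 3.1, and (3.1) for the $g$-exceptional reflections, $D-D_{X'}$ is effective. It is nonzero if $g$ has an exceptional divisor $E$, since then $D\cdot E<0<D_{X'}\cdot E$. By (1) and (3.1), $D_{X'}\ge\lambda$ on every marked model. So only finitely many steps are divisorial.

Along a run of small steps we have $w=1$. The models reached are then Proj of the section rings of rational divisors near the segment, and they are distinct. There are finitely many by (M2). ∎

**Proposition 5.3.** *The cone $\mathcal T$ is convex, and is as described in Proposition 1.2.*

*Proof.* Let $D=w\lambda$, with $\lambda$ ample on a marked model. On any other marked model $X'$, (3.1) gives $D_{X'}=\lambda+N$, with $N$ an effective sum of divisors in $\mathcal E$. The base locus of a large multiple lies in the union of $\operatorname{Supp}N$ and finitely many curves. No divisor in $\mathcal E$ lies in the closed fibre, so Lemma 5.2 applies. By symmetry, the segment from any point of an open chamber $u(\operatorname{Amp}X')$ to a rational point of any other lies in $\mathcal T$.

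Now let $c$ lie strictly between two points $a,b\in\mathcal T$. Near $a$, the complement of the open chambers lies in finitely many hyperplanes. Choose a rational point near $b$ which is in an open chamber and off these hyperplanes. The line through it and $c$ meets an open chamber near $a$. So $c\in\mathcal T$.

If $f$ is birational and $\dim X_0=1$, then $f$ is a curve contraction. So the open cone $\mathcal T$ contains $0$, and is all of $N^1$.

If $f$ is a genus one fibration and $\dim X_0=1$, then $W$ preserves the degree on a general fibre $\mathsf f$. So $\mathcal T$ lies in the half-space $\omega\cdot\mathsf f>0$. Conversely, let $D\cdot\mathsf f>0$. Every $D_{X'}$ is big, so (2) holds. The divisors in $\mathcal E$ lie in finitely many fibres of $X^*$, and in each fibre their Cartan matrix has finite or affine type. In the affine case $D$ has positive level, so (1) holds by [Kac, 5.8]. Hence $D\in\overline{\mathcal T}$, and equality follows since $\mathcal T$ is open and convex.

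If $R=\mathbb C$, then $W$ is trivial, so every chamber consists of movable classes. A Cartier divisor without fixed components satisfies (1) and (2). We conclude in the same way. ∎

**Proposition 5.4.** *The image of $\mathcal Z\colon\operatorname{Stab}^\circ_n\mathscr D\to N^1_{\mathbb C}$ is $\Omega$. The hyperplanes $z\cdot\beta=k$, for $\beta\in\Delta$ and $k\in\mathbb Z$, are locally finite in $N^1+i\mathcal T$.*

*Proof.* Let $\omega_0\in\mathcal T$. After changing the marked model, we may assume $\omega_0\in g^*\operatorname{Amp}Y$. By Proposition 4.3(2), the hyperplanes $\beta^\perp$ with $\beta\in\Delta_g$ cut a small ball around $\omega_0$ into pieces of the cones $u(\operatorname{Amp}X')$, for wall crossings over $Y$. By Proposition 3.2, any other marked model whose nef cone meets the ball has the same $X'$ and $u$ as one of these. Its map on central charges differs only by an integral translation.

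Let $\omega$ be close to $\omega_0$ and nef on such an $X'$, with contraction $g_1$. Since $2\omega-\omega_0$ is also nef, $g'$ factors through $g_1$. The slices chosen for $g'$ are also slices for $g_1$. With this choice, the roots of $g_1$ are the roots of $g'$ killed by $\omega$. So by Proposition 4.4 and Theorem 2.8(2), $B+i\omega$ fails to lie in the image exactly when $(B+i\omega)\cdot\beta\in\mathbb Z$ for some $\beta\in\Delta_g$.

Thus the complement of the image in $N^1+i\mathcal T$ is a closed analytic subset, which is locally a finite union of root hyperplanes. For $\beta\in\Delta$ and $k\in\mathbb Z$, it contains an open piece of the hyperplane $z\cdot\beta=k$. That hyperplane meets $N^1+i\mathcal T$ in a convex set, by Proposition 5.3. So the complement contains this whole set. ∎

### 5.3. Regular Covering Structure

**Theorem 5.5.** *The map $\mathcal Z\colon\operatorname{Stab}^\circ_n\mathscr D\to\Omega$ is a regular covering map with Galois group $\mathsf{PBr}\,X$.*

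*Proof.* Let $G$ be the group of autoequivalences $h$ such that $(X,h)$ is a marked model, the associated birational map is the identity, and $h$ acts trivially on $\Gamma$. It acts on $\operatorname{Stab}^\circ_n\mathscr D$ over $\Omega$.

We first show that $G$ is transitive on fibres. Let $\sigma_1,\sigma_2$ have the same image, and choose connected neighbourhoods mapping homeomorphically onto the same ball. By Theorem 5.1 they contain points of open chambers $\Phi_{1*}U_{X_1}$ and $\Phi_{2*}U_{X_2}$ with the same image. By Proposition 3.2, $X_1=X_2$, and $\Phi_2^{-1}\Phi_1$ acts on $\Gamma$ as the twist by a line bundle $L$. Then
$$h=\Phi_2\circ(-\otimes L)\circ\Phi_1^{-1}$$
lies in $G$, and carries the first of these points to the second. It therefore carries one neighbourhood to the other, and $\sigma_1$ to $\sigma_2$.

Next suppose that $h\in G$ fixes a point. By connectedness it fixes every point, so by Lemma 4.2 it permutes the skyscrapers. Hence it is t-exact. By Gabriel's theorem, its restriction to $\operatorname{coh}X$ is the composite of a line bundle twist and an automorphism. The automorphism is generically the identity by Theorem 2.8(1), so it is the identity. The line bundle is numerically trivial because $h\in G$. As $h$ is induced by a dg functor, it is the derived functor of this restriction. Conversely, a numerically trivial twist fixes $U_X$ pointwise, and so acts trivially.

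Thus $\mathsf{PBr}\,X$ acts simply transitively on every fibre of the surjective local homeomorphism $\mathcal Z$. If an open set $\mathcal N$ maps homeomorphically onto its image, the preimage of that image is the disjoint union of the translates of $\mathcal N$. This proves the theorem. ∎

## 6. SKMS Corollaries and Counterexamples

In this section $R=\mathbb C$ and $X$ is smooth. Let $\operatorname{Aut}^\circ\mathscr D$ be the group of autoequivalences of $\mathrm D^b(\operatorname{coh}X)$ that preserve $\mathscr D$ and $\operatorname{Stab}^\circ_n\mathscr D$.

### 6.1. The stringy Kähler moduli space

**Corollary 6.1.** $\operatorname{Stab}^\circ_n\mathscr D/\operatorname{Aut}^\circ\mathscr D\cong\Omega/(\operatorname{Pic}X\rtimes\operatorname{Bir}X)$.

*Proof.* The group $\operatorname{Aut}^\circ\mathscr D$ contains the deck transformations, so it suffices to find its image in the affine group of $N^1_{\mathbb C}$.

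For $F\in\operatorname{Aut}^\circ\mathscr D$, the open set $F_*U_X$ meets some $\Phi_*U_{X'}$. Then $\Phi^{-1}F$ sends skyscrapers to skyscrapers, so it is a line bundle twist followed by an isomorphism $X\to X'$. Hence $F$ acts as an element of $\operatorname{Pic}X\rtimes\operatorname{Bir}X$.

Conversely, a birational automorphism of $X$ is an isomorphism in codimension one. It moves $\operatorname{Amp}X$ to an open set of movable classes, which meets some $\operatorname{Amp}X'$ by Proposition 5.3. So it induces an isomorphism $X\to X'$. Composing with $\Phi$ and a line bundle twist lifts it to $\operatorname{Aut}^\circ\mathscr D$. ∎

### 6.2. The cover need not be universal

Let $Y\subset\mathbb P^4$ be the quintic $x_0q=f_1f_2f_3$, where $f_1=x_1$, $f_2=x_2$, the cubic $f_3$ is general, and the quartic $q$ is general. Its singularities are the $28$ nodes $x_0=q=f_i=f_j=0$. On the quartic surface $x_0=q=0$, their ideal has the resolution
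$$0\to\mathcal O(-5)^2\to\mathcal O(-4)^2\oplus\mathcal O(-2)\to\mathcal I\to0.$$
So $h^1(\mathcal I(5))=2$. By the defect formula [C], $\operatorname{Cl}Y$ has rank $1+h^1(\mathcal I(5))=3$.

Put $D_i=\{x_0=f_i=0\}$, and let $X\to Y$ be the small resolution on which $D_1-D_3$ is relatively ample. The curves over the nodes of types $12$, $23$ and $13$ have degrees
$$(1,-1,0),\qquad(0,1,-1),\qquad(1,0,-1)$$
on $(D_1,D_2,D_3)$. These divisors span $N^1(X)$. So the three classes are roots of the form $\alpha$, $\beta$ and $\alpha+\beta$, with $\alpha$ and $\beta$ independent.

**Proposition 6.2.** *For this $X$, the space $\operatorname{Stab}^\circ_n\mathscr D$ is not simply connected.*

*Proof.* The rays of $\alpha$ and $\beta$ define curve contractions with disjoint exceptional loci $C_\alpha$ and $C_\beta$. Let $a$ be a loop in $\Omega$ which runs inside $N^1+i\operatorname{Amp}X$ towards the facet $\alpha^\perp$, circles the hyperplane $z\cdot\alpha=0$, and returns. Define $b$ similarly for $\beta$.

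The function $(z\cdot\alpha)/(z\cdot\beta)$ maps $\Omega$ to $\mathbb C\setminus\{0,-1\}$. It sends $a$ and $b$ to loops around $0$ and $\infty$. These are independent in homology, so they do not commute in the free fundamental group. Hence $[a,b]\ne1$ in $\pi_1(\Omega)$.

By Proposition 4.3, the monodromy $h_a$ is composed of two wall crossing functors for the contraction of $C_\alpha$ and a line bundle twist. So it preserves complexes supported on $C_\alpha$, and is a line bundle twist away from $C_\alpha$. As $h_a$ preserves $\Gamma$, this line bundle has degree zero on the curves of $C_\beta$, so it is trivial on their formal neighbourhood. Thus $h_a$ fixes every complex supported on $C_\beta$, and every skyscraper off $C_\alpha$. The symmetric statement holds for $h_b$.

It follows that $h_ah_b(\mathcal O_x)\cong h_bh_a(\mathcal O_x)$ for all $x$. So the commutator fixes $U_X$, and $[a,b]$ lifts to a nontrivial loop in $\operatorname{Stab}^\circ_n\mathscr D$. ∎

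### 6.3. Other components

**Proposition 6.3.** *If $X$ is a general quintic, then $\operatorname{Stab}^\circ_n\mathscr D=U_X$, and $\operatorname{Stab}_n\mathscr D$ has infinitely many components modulo shifts.*

*Proof.* The Picard rank is one, so the only curve contraction is the identity. The first claim follows from Theorem 5.1.

Let $L\subset X$ be a line with normal bundle $\mathcal O(-1)^2$, and let $\mathsf T$ be the spherical twist along $\mathcal O_L$. It preserves $\mathscr D$, and acts trivially on $\Gamma$ by (2.1). So each $\mathsf T^k_*U_X$ is a component. The functor $\mathsf T^k$ fixes the skyscrapers off $L$ and sends $\mathcal O_L$ to $\mathcal O_L[-2k]$. Hence these components are distinct modulo shifts. ∎

## References

[Ba] A. Bayer, *A short proof of the deformation property of Bridgeland stability conditions*, Math. Ann. 375 (2019).

[BCHM] C. Birkar, P. Cascini, C. Hacon and J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

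[B1] T. Bridgeland, *Stability conditions on triangulated categories*, Ann. of Math. 166 (2007).

[B2] T. Bridgeland, *Stability conditions on K3 surfaces*, Duke Math. J. 141 (2008).

[C] S. Cynk, *Defect of a nodal hypersurface*, Manuscripta Math. 104 (2001).

[F] R. Fushimi, *Bridgeland stability conditions and derived base change*, arXiv:2612.46312.

[HH] W. Hara and Y. Hirano, *Stability conditions on noncommutative crepant resolutions of 3-dimensional isolated singularities*, arXiv:2603.04858.

[HW] Y. Hirano and M. Wemyss, *Stability conditions for 3-fold flops*, arXiv:1907.09742.

[HL] D. Huybrechts and M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge, 2010.

[IW] O. Iyama and M. Wemyss, *Tits cone intersections and applications*, preprint.

[Kac] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge, 1990.

[KV] M. Kapranov and E. Vasserot, *Kleinian singularities, derived categories and Hall algebras*, Math. Ann. 316 (2000).

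[Km] J. Karmazyn, *Quiver GIT for varieties with tilting bundles*, Manuscripta Math. 154 (2017); *Deformations of algebras defined by tilting bundles*, J. Algebra 513 (2018).

[Kb] T. Karube, *Stability conditions on degenerated elliptic curves*, preprint.

[Kw] Y. Kawamata, *On the cone of divisors of Calabi–Yau fiber spaces*, Internat. J. Math. 8 (1997).

[KM] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge, 1998.

[LM] S. Lyu and T. Murayama, *The relative minimal model program for excellent algebraic spaces and analytic spaces in equal characteristic zero*, arXiv:2209.08732.

[MW] T. Mao and D. Wu, *Homotopy realization of hyperplane arrangements in stability manifolds of projective varieties*, arXiv:2612.26741.

[M] D. R. Morrison, *Beyond the Kähler cone*, Israel Math. Conf. Proc. 9 (1996).

[N] A. Nordskova, *Disconnected Stab(X) and infinitely many braid group orbits*, arXiv:2607.25391.

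[R] M. Reid, *Minimal models of canonical 3-folds*, Adv. Stud. Pure Math. 1 (1983).

[S] P. Shimpi, *Simple complexes on a flopped curve*, arXiv:2508.06437.

[T1] Y. Toda, *Stability conditions and crepant small resolutions*, Trans. Amer. Math. Soc. 360 (2008).

[T2] Y. Toda, *Birational Calabi–Yau 3-folds and BPS state counting*, arXiv:0707.1643.

[T3] Y. Toda, *Stability conditions and Calabi–Yau fibrations*, arXiv:math/0608495.

[V1] M. Van den Bergh, *Three-dimensional flops and noncommutative rings*, Duke Math. J. 122 (2004).

[V2] M. Van den Bergh, *Non-commutative crepant resolutions*, in The legacy of Niels Henrik Abel, Springer, 2004.

[W] P. M. H. Wilson, *The Kähler cone on Calabi–Yau threefolds*, Invent. Math. 107 (1992).
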